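# The representation type of all blocks of q-Schur superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmer, Kujawa and Nakano determined the representation type of the Schur superalgebras $S(m|n,d)$. We determine the blocks of these algebras and the representation type of each block. We do so for all $q$-Schur superalgebras in characteristic different from 2, including the ordinary $q$-Schur algebras.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ne2$, possibly $p=0$, and let $q\in k^\times$. Let $e$ be the least positive integer with $1+q+\dots+q^{e-1}=0$. We assume that $e$ exists, since otherwise the algebras below are semisimple.

The $q$-Schur superalgebra is $S_q(m|n,d)=\operatorname{End}_{H_d}(V^{\otimes d})$, where $H_d$ is the Hecke algebra of the symmetric group and $\dim V=m|n$. The case $q=1$ is the Schur superalgebra. The case $n=0$ is the $q$-Schur algebra $S_q(m,d)$. "Tame" always excludes finite type.

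### Previous results

Hemmer, Kujawa and Nakano [HKN] treated $q=1$ and $m,n\ge1$. They proved that the whole algebra has finite type if $d<2p$ or $m=n=1$, and is wild otherwise. They also showed that modules and supermodules give the same type.

Marko and Zubkov described $S(1|1,d)$ and proved that non-semisimple Schur superalgebras have infinite global dimension [MZ1]. They also found the blocks of the category of rational $GL(m|n)$-modules [MZ2]. For $q\neq1$, Du, Gu and Zhou gave a semisimplicity criterion [DGZ].

For $n=0$, the type of the whole algebra is known [Er, DEMN, EN1], and so are its blocks [Do1, Co]. Blocks of finite type were studied in [Er, DoR], and the blocks for $m=2$ are well understood [EH, EN1, AW].

### Results

The blocks of $H_d$ are labelled by an $e$-core $\kappa$ and a weight $w$, with $d=|\kappa|+ew$. Each cuts out a direct factor $S(m|n)_{\kappa,w}$ of $S_q(m|n,d)$, which we call a *component*. It is nonzero exactly when $\kappa$ is a *hook*, meaning $\kappa_{m+1}\le n$. Put $C_m(\kappa,w)=S(m|0)_{\kappa,w}$.

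**Theorem 1.** *Let $m,n\ge1$ and $e\ge3$, and let $\kappa$ be a hook $e$-core.*

(a) *Suppose $\kappa_m<n$ (the atypical case). Then $S(m|n)_{\kappa,w}$ is a single block. It has finite type if $w\le1$ or $m=n=1$. Otherwise it is wild and $\tau$-tilting infinite.*

(b) *Suppose $\kappa_m\ge n$ (the typical case). Put $\kappa^+=(\kappa_1-n,\dots,\kappa_m-n)$ and $\kappa^-=(\kappa_{m+1},\kappa_{m+2},\dots)'$. Then $S(m|n)_{\kappa,w}$ is Morita equivalent to*
$$\prod_{u+v=w}C_m(\kappa^+,u)\otimes C_n(\kappa^-,v).$$
*Its blocks thus correspond to products $B'\otimes B''$ of blocks of $q$-Schur algebras. If neither factor is a simple algebra, the block is wild. If one factor is simple, the block has the type of the other.*

The next theorem gives that type. It also covers $e=2$, where $S_q(m|n,d)=S_q(m+n,d)$. For $0\le i<e$ let $b_i=\#\{j\le m:\kappa_j+m-j\equiv i \bmod e\}$, and let $r$ be the number of nonzero $b_i$.

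**Theorem 2.** *Let $e\ge2$, $m\geq 1$ and $C=C_m(\kappa,w)\neq0$.*

(a) *If $r=1$, then $C$ is Morita equivalent to the classical Schur algebra $S_1(m,w)$.*

(b) *If $r\ge2$, then $C$ is a block. It is*

- *of finite type if $w\le1$, or if $m=2$ and either $p=0$ or $w<p$;*
- *tame if $m=2$ and $w=p=3$, or if $m\ge3$, $w=2$ and the nonzero $b_i$ are $1$ and $m-1$;*
- *wild in all other cases.*

In (a), either $S_1(m,w)$ is semisimple, or $w<d$ and the theorem applies again with $e=p$. So the two theorems decide every block.

**Corollary 3.** *For $m,n\ge1$ and $e\ge3$, the algebra $S_q(m|n,d)$ has finite type if $d<2e$ or $m=n=1$, and is wild otherwise.*

The finite cases follow at once from the theorems. For the others we may assume $m\ge2$ by symmetry. The component containing the partition $(d)$ is then atypical of weight $\lfloor d/e\rfloor\geq2$.

For $q=1$ this recovers the classification in [HKN]. Tame blocks occur even though none of these algebras is tame. For example, $S(3|1,3p+1)$ has a tame block with core $(p-1,1,1)$ for every odd prime $p$.

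To my knowledge, Theorem 1 and the tame/wild classification in Theorem 2 for general $m\ge3$ are new even for $q=1$. Corollary 3 is new for $q\ne1$. Theorem 2(a), the indecomposability in 2(b), and the case $m=2$ are known.

From [HKN] we take the ideas of using endomorphism rings of a few Young modules and of tensoring with a Frobenius twist. The weight-two computation is in the spirit of [CT, ST, ALS]. Theorem 1(b) is a polynomial analogue of known equivalences for typical blocks, such as [Zh].

## 2. Preliminaries

### 2.1 Tests for wildness

A *section* of an algebra $A$ is an algebra obtained from it by taking quotients, corners $\varepsilon A\varepsilon$ and Morita equivalent algebras. Finite type passes to sections, and an algebra with a wild section is wild. An algebra is also wild if its separated quiver has a component that is neither Dynkin nor Euclidean. See [HKN, §§3–4].

A *kite* is a 4-cycle with one pendant edge, where each edge stands for two opposite arrows. Suppose the quiver of a section of $A$ contains a kite. Orienting it from one colour class to the other gives a wild path algebra as a section, so $A$ is wild. The module category of a section embeds fully in that of $A$. Hence $A$ also has infinitely many bricks, and is $\tau$-tilting infinite by [DIJ].

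**Lemma 4.** *Let $A$ be quasi-hereditary with a duality fixing the simple modules, and put $d_{\lambda\mu}=[\Delta(\lambda):L(\mu)]$. Suppose there are weights $u,v,c,t$ with*
$$d_{uv}=d_{vu}=0,\qquad d_{cu}\,d_{cv}\,d_{tu}\ne0,\qquad t>c.$$
*Then $A$ is wild.*

*Proof.* Assume $A$ is basic. After lowering $c$, we may take it minimal with $d_{cu}d_{cv}\neq0$. Note that $c\ne u,v$. Let $\bar A$ be the quasi-hereditary quotient with weights $\le c$. Put $I=\bar A\varepsilon_c\bar A$, $\varepsilon=\varepsilon_u+\varepsilon_v$ and $E=\varepsilon\bar A\varepsilon$.

By BGG reciprocity, $\varepsilon_uE\varepsilon_v$ and $\varepsilon_vE\varepsilon_u$ are nonzero and lie in $I$. Also $\varepsilon_uE\varepsilon_u$ and $\varepsilon_vE\varepsilon_v$ have dimension at least 2. Since $\varepsilon_c\bar A\varepsilon_c=k$, we have $I\varepsilon I=0$. So the quiver of $E$ has arrows in both directions and a loop at each vertex. Its separated quiver therefore contains a 4-cycle.

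Now $E$ is a quotient of the corner of $A$ on $u,v,t$. In the quiver of that corner, $t$ is joined to $u$ or $v$, because $d_{tu}\ne0$. This attaches a further edge to the 4-cycle. ∎

### 2.2 Tensor space

Give $V$ an ordered basis of $m$ even letters followed by $n$ odd letters. A generator $T$ of $H_d$ acts on two adjacent tensor factors by
$$(v_i\otimes v_j)T=\begin{cases}v_j\otimes v_i&i<j,\\ q\,v_j\otimes v_i+(q-1)v_i\otimes v_j&i>j,\\ q\,v_i\otimes v_i&i=j\text{ even},\\ -v_i\otimes v_i&i=j\text{ odd}.\end{cases}$$
The weight space $M^\gamma$ is a signed permutation module, and $1_\gamma$ denotes the projection onto it. Characters are written in even variables $x$ and odd variables $y$. Let $f_a$ be the sum of the $1_\gamma$ of $x$-degree $a$.

Write $S_d=S_q(m|n,d)$. Restriction to $H_d\otimes H_{d'}$ gives an inclusion $S_{d+d'}\subseteq S_d\otimes S_{d'}$. This defines tensor products of modules, and characters multiply.

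We use the following known facts, assuming $e\ge3$ if $n>0$.

**(F1) Lifting** [DR, BR]. If $q=1$, let $\mathcal O$ be the ring of Witt vectors of $k$ and $\hat q=1$. Otherwise let $\mathcal O=k[[t]]$ and $\hat q=q+t$. Then $S_d$ is the reduction of the corresponding $\mathcal O$-algebra, which is an order in a split semisimple algebra.

The generic simple modules $\chi_\lambda$ are labelled by the hooks $\lambda\vdash d$. Their characters are the hook Schur functions $hs_\lambda(x|y)$, which are linearly independent. For other $\lambda$ we have $hs_\lambda=0$. If $\lambda_m\ge n\geq\lambda_{m+1}$, then, with $\lambda^\pm$ as in Theorem 1,
$$hs_\lambda=s_{\lambda^+}(x)\,s_{\lambda^-}(y)\,\Pi,\qquad \Pi=\prod_{i,j}(x_i+y_j).\tag{1}$$

We also write $\chi_\lambda$ for the class of the reduction, and for the corresponding character of $H_d$. Simple $S_d$-modules $L$ correspond to indecomposable summands $Y$ of $V^{\otimes d}$. Here $\dim1_\gamma L$ is the multiplicity of $Y$ in $M^\gamma$, and $[\chi_\lambda:L]$ is the multiplicity of $\chi_\lambda$ in the lift of $Y$.

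**(F2) Triangular decomposition.** Over $k$ and over $\mathcal O$, $S_d$ is a quotient of Lusztig's form of $U_v(\mathfrak{gl}_{m|n})$, where $v^2$ is the Hecke parameter ([DG, Cor. 8.4]; see [DLZ, §§2–3]). The odd positive root vectors raise $x$-degree. So $U=U^-U^0U^+$ gives
$$f_aS_df_a=\operatorname{im}\big(S_q(m,a)\otimes S_q(n,d-a)\big)+\sum_{b>a}f_aS_df_bS_df_a.\tag{2}$$

**(F3) Symmetry.** Twisting by the automorphism $\#:T\mapsto q-1-T$ gives $S_q(m|n,d)\cong S_q(n|m,d)$. This exchanges $x$ with $y$ and $\chi_\lambda$ with $\chi_{\lambda'}$.

**(F4) The case $n=0$** [Do2]. The algebra $S_q(m,d)$ is quasi-hereditary with duality for the dominance order. It has $S_q(m-1,d)$ as a corner. Tensoring with the determinant makes $S_q(m,d-m)$ a quotient of it, also over $\mathcal O$. The simple module of highest weight $e\alpha$ is the Frobenius twist of the classical simple module $\bar L(\alpha)$.

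The Young module $Y^\lambda$ is the indecomposable summand of $M^\lambda$ containing $\chi_\lambda$, and its other constituents dominate $\lambda$. It is projective exactly when $\lambda$ is $e$-restricted. Every indecomposable projective module of the symmetric algebra $H_d$ arises in this way.

### 2.3 The abacus

Represent $\lambda$ by beads at the integers $\lambda_i-i+c$, for a fixed shift $c$. The *runners* are the residue classes modulo $e$. For a core $\kappa$, let $g_1>\dots>g_e$ be the first empty positions of the runners. A *move to $g$* replaces a bead at $g-e$ by a bead at $g$.

The partitions of weight one are $[1],\dots,[e]$, where $[j]$ is obtained from $\kappa$ by the move to $g_j$. Their Hecke block is the Brauer tree algebra of a line with $e-1$ edges and no exceptional vertex (see [EN2]). The module $Y^{[1]}$ is the simple module at one end. For $j\ge2$, $Y^{[j]}$ is projective with character $\chi_{[j-1]}+\chi_{[j]}$.

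Let $Z_s$ be the algebra with quiver $0\rightleftarrows1\rightleftarrows\dots\rightleftarrows s$ and these relations:

- paths of length two with different endpoints vanish;
- the two 2-cycles at each inner vertex agree;
- the 2-cycles at $0$ and at $s$ vanish.

It has dimension $4s$ and finite type [HKN, §4.1]. The algebra $\operatorname{End}(\bigoplus_j Y^{[j]})$ is the corner of $Z_e$ omitting the last vertex. For $e\geq3$, adding the simple module at the other end of the Brauer tree gives $Z_e$ itself, as in [HKN, §4.2].

We also use the Jantzen sum formula for $q$-Schur algebras [JM]. If $\lambda$ has beads $\beta_1>\beta_2>\cdots$, then
$$J(\lambda):=\sum_{i>0}[\Delta^i(\lambda)]=-\sum_{s<t}\ \sum_{0<je<\beta_s-\beta_t}\nu_j\,\chi(\dots,\beta_s-je,\dots,\beta_t+je,\dots).\tag{3}$$
Here $\chi$ is alternating in the bead positions, and $\nu_j$ is the valuation of $1+\hat q+\dots+\hat q^{je-1}$. Thus $\nu_j\ge1$, and $\nu_1=\nu_2=\nu_4=1$ because $p\ne2$. We have $\Delta^1=\operatorname{rad}\Delta$, and the layers $\Delta^i/\Delta^{i+1}$ are self-dual.

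## 3. Simple modules and a tensor lemma

In this section $e\ge3$. We first work in the *stable range*, where the numbers of even and odd letters both exceed twice every degree considered. The algebra $S_q(m|n,d)$ is a corner $\xi S_d\xi$ of the stable algebra, and $\xi(M\otimes N)=\xi M\otimes\xi N$. A simple module $L$ *survives* if $\xi L\ne0$. We then also write $L$ for $\xi L$.

Order monomials first by $x$-degree and then lexicographically. Let $L$ be simple, and let $a$ be maximal with $f_aL\ne0$. By (2), $f_aL$ is a simple module for $S_q(m,a)\otimes S_q(n,d-a)$, and it determines $L$. So $L$ is determined by its leading monomial $x^\lambda y^\mu$, which has coefficient 1. In particular, characters determine composition factors.

In the stable range, $e$ divides every $\mu_j$. Otherwise $M^{(\lambda|\mu)}$ is a summand of the module obtained by splitting $\mu_j$ into $1$ and $\mu_j-1$. The part $1$ can be assigned to an unused even letter, which contradicts the maximality of $a$.

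Let $L(\lambda)$ be the simple module with leading monomial $x^\lambda$. It corresponds to $Y^\lambda$.

In degree $e$, let $X^+$ and $X^-$ correspond to the trivial and sign modules. These two modules are distinct and not projective. Every $M^\gamma$ with at least two nonzero parts is projective. Hence
$$\operatorname{ch}X^+=\sum_i x_i^e,\qquad \operatorname{ch}X^-=\sum_j y_j^e.$$
A tensor product of copies of $X^\pm$ lies in a single $x$-degree. By (F4), the composition factors of such products are exactly the simple modules $W(\alpha,\beta)$ with characters
$$\operatorname{ch}\bar L(\alpha)(x^e)\cdot\operatorname{ch}\bar L(\beta)(y^e),$$
where $\alpha,\beta$ are arbitrary partitions. The module $W(\alpha,\beta)$ survives exactly when $\ell(\alpha)\le m$ and $\ell(\beta)\le n$.

**Lemma 5.** *Let $W=W(\alpha,\beta)$ survive and have degree $d'$. Call $\lambda\vdash d$ admissible if $L(\lambda)$ survives and either $\lambda$ is restricted or $\alpha=\varnothing$.*

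(a) *Let $\lambda$ be admissible, and let $P(\lambda)$ be the projective cover of $L(\lambda)$ over $S_q(m|n,d)$. Then $P(\lambda)\otimes W$ has simple head $L(\lambda)\otimes W$.*

(b) *If $\mathcal T$ is a set of admissible partitions, then $\operatorname{End}(\bigoplus_{\lambda\in \mathcal T}Y^\lambda)$ is a section of $S_q(m|n,d+d')$.*

*Proof.* Begin in the stable range, with the homomorphism $\Phi:S_{d+d'}\to S_d\otimes\operatorname{End}_k(W)$. Take $\gamma=(1^d)$ if $\lambda$ is restricted, and $\gamma=\lambda$ otherwise, supported on the first $d$ even letters. Then $1_\gamma L(\lambda)\ne0$. Choose a weight $\delta$ of $W$ supported on later letters.

The module $M^{\gamma+\delta}$ is induced from $M^\gamma\otimes M^\delta$. Frobenius reciprocity gives
$$S_{d+d'}(1_\gamma\otimes1_\delta)=S_d1_\gamma\otimes S_{d'}1_\delta .$$
The corresponding identity for right ideals follows by taking adjoints. For this, use the invariant form in which words are orthogonal and a word with $i$ inversions has norm $q^i$.

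Suppose a weight of $W$ is componentwise at most $\gamma+\delta$. It vanishes on the support of $\gamma$: either $\gamma=(1^d)$ and its entries are divisible by $e$, or $\alpha=\varnothing$. So it equals $\delta$. Thus $\Phi(1_{\gamma+\delta})=1_\gamma\otimes1_\delta$, and
$$\operatorname{im}\Phi\supseteq S_d1_\gamma S_d\otimes\operatorname{End}_k(W).$$

Now pass to the corner for $(m|n)$. The image $B$ of $S_q(m|n,d+d')$ contains $I\otimes\operatorname{End}_k(\xi W)$, where $I$ is an ideal containing the primitive idempotents $\varepsilon_\lambda$ of all admissible $\lambda$. Let $\pi$ be a rank-one idempotent on $\xi W$. For every idempotent $\varepsilon\in I$,
$$(\varepsilon\otimes\pi)B(\varepsilon\otimes\pi)\cong\varepsilon S_q(m|n,d)\varepsilon .$$
This proves (b). It also shows that $P(\lambda)\otimes W\cong B(\varepsilon_\lambda\otimes\pi)$ is an indecomposable projective $B$-module. Its quotient $L(\lambda)\otimes W$ is simple, because $I$ acts on $L(\lambda)$ as the full matrix algebra. ∎

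Write any partition as $\lambda+e\alpha$ with $\lambda$ restricted, and compare leading monomials. We find that the stable simple modules are exactly
$$L(\lambda)\otimes W(\alpha,\beta),\qquad\lambda\text{ restricted}.\tag{4}$$
Such a module survives exactly when both factors do. This is a form of Steinberg's tensor product theorem; compare [Do3, Ku, DLZ].

## 4. Weight two

### 4.1 A kite

Here $e\geq2$, and we work in the ordinary algebra $S_q(d,d)$. A partition of weight two is obtained from its core by moves to two positions $\mathrm{lo}<\mathrm{hi}$. The possibilities are
$$\langle i\rangle:(g_i,g_i+e),\qquad\langle ii\rangle:(g_i-e,g_i),\qquad\langle ij\rangle=\langle ji\rangle:(g_j,g_i)\quad(i<j).$$

Both $\mathrm{lo}$ and $\mathrm{hi}$ increase weakly with dominance. Indeed, dominance compares the sums $\sum_s\max(\beta_s-h,0)$ for all $h$, and a move to $g$ adds $\min(\max(g-h,0),e)$ to this sum.

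The non-restricted partitions of weight two are the $[j]+(e)$ and $\kappa+(e,e)$. The former is $\langle j\rangle$ if $g_j>g_1-e$, and $\langle1j\rangle$ otherwise. The latter is $\langle12\rangle$ if $g_2>g_1-e$, and $\langle11\rangle$ otherwise.

Let $\mathbf 1(\cdot)$ be the indicator function. Let $\sigma(\lambda)$ be $-1$ raised to the number of beads passed in the two moves. Then
$$\sigma\langle i\rangle=(-1)^{i-1+\#\{l:\,g_l>g_i+e\}},\quad \sigma\langle ii\rangle=(-1)^{\#\{l>i:\,g_l>g_i-e\}},\quad \sigma\langle ij\rangle=(-1)^{i+j+\mathbf 1(|g_i-g_j|<e)}.$$
Put $\psi_\lambda=\sigma(\lambda)\chi_\lambda$, and drop the angle brackets in labels. Since $\nu_1=\nu_2=1$, formula (3) becomes
$$\begin{aligned}
-\sigma(i)J(i)&=\sum_{l>i}\psi_l+\sum_{l\ne i,\ g_l<g_i+e}(\psi_{il}-\psi_{ll}),\\
-\sigma(ii)J(ii)&=\sum_{l>i}\psi_{ll}+\sum_{g_l<g_i-e}(\psi_{il}-\psi_l),\\
-\sigma(ij)J(ij)&=R_{ij}+R_{ji},
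\end{aligned}$$
where
$$R_{ij}=\sum_{l>i,\ l\ne j}\psi_{jl}+\mathbf 1(g_j+e<g_i)\,\psi_j+\mathbf 1(g_j-e<g_i)\,\psi_{jj}.$$

There are five cases. Each set $U$ below is cut out by lower bounds on $\mathrm{lo}$ and $\mathrm{hi}$, so it is upward closed in the block. For $e=2$, use D or E according to $g_1-g_2$, and delete the labels containing 3.

| Case | Condition | $U$ | Pendant edge; 4-cycle |
|---|---|---|---|
| A | $g_1-g_3<e$ | 1, 2, 3, 12, 13 | 1–2; (2, 3, 13, 12) |
| B | $g_1-g_2<e$, $g_2-g_3<e$, $g_1-g_3>e$ | 1, 2, 11, 12, 13 | 1–2; (2, 12, 11, 13) |
| C | $g_1-g_2>e$, $g_2-g_3<e$ | 1, 2, 3, 11, 12, 13 | 1–12; (12, 13, 3, 2) |
| D | $g_1-g_2<e$, $g_2-g_3>e$ | 1, 2, 11, 12, 22 | 1–2; (2, 12, 11, 22) |
| E | $g_1-g_2>e$, $g_2-g_3>e$ | 1, 2, 11, 12, 13, 22, 23 | 1–12; (12, 13, 23, 2) |

For $p\ne2$, decomposition numbers in weight two are at most 1 [Ri, ST]. We need this only for restricted simple modules, where it is Richards's theorem. Working upwards in the corner on $U$, we obtain the following nonzero sums.

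**Case A.**
- $J(3)=J(12)=L_{13}$
- $J(2)=\chi_3+\chi_{12}=L_3+L_{12}+2L_{13}$
- $J(1)=\chi_2-\chi_3-\chi_{12}+\chi_{13}=L_2$

**Case B.**
- $J(11)=L_{13}$ and $J(12)=\chi_{11}-\chi_{13}=L_{11}$
- $J(2)=\chi_{12}+\chi_{11}=L_{12}+L_{13}+2L_{11}$
- $J(1)=\chi_2-\chi_{12}-\chi_{13}=L_2$

**Case C.**
- $J(13)=J(2)=L_3$
- $J(12)=\chi_{13}+\chi_2=L_{13}+L_2+2L_3$
- $J(11)=\chi_{12}-\chi_{13}+\chi_2-\chi_3=L_{12}+2L_2$
- $J(1)=\chi_{12}-\chi_{13}-\chi_2+\chi_3=L_{12}$

**Case D.**
- $J(11)=L_{22}$ and $J(12)=\chi_{11}-\chi_{22}=L_{11}$
- $J(2)=\chi_{12}+\chi_{11}=L_{12}+L_{22}+2L_{11}$
- $J(1)=\chi_2-\chi_{12}+\chi_{22}=L_2+2L_{22}$

**Case E.**
- $J(13)=J(2)=J(22)=L_{23}$
- $J(12)=\chi_{13}+\chi_2+\chi_{22}-\chi_{23}=L_{13}+L_2+L_{22}+2L_{23}$
- $J(11)=\chi_{12}-\chi_{13}+\chi_2-\chi_{22}=L_{12}+2L_2$
- $J(1)=\chi_{12}-\chi_{13}-\chi_2+\chi_{22}=L_{12}+2L_{22}$

These Weyl modules are multiplicity-free, so each coefficient is the index of the Jantzen layer containing that factor. The first layer is self-dual and multiplicity-free, hence semisimple. Each coefficient 1 therefore gives an edge of the quiver. A nonsplit extension of two simple modules stays nonsplit in any corner containing both.

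Let $\mathcal T$ consist of the five partitions in the last column of the table. We have proved:

**Lemma 6.** *If $e\ge3$, or if $e=2$ in case D, the quiver of $\operatorname{End}(\bigoplus_{\lambda\in \mathcal T}Y^\lambda)$ contains a kite.*

### 4.2 Survival

**Lemma 7.** *Let $e\ge3$, $m,n\geq1$ and $\kappa_m<n$.*

(a) *All the modules $L([j])$ survive.*

(b) *Suppose $(m,n)\ne(1,1)$. After possibly applying (F3), all the $L(\lambda)$ with $\lambda\in\mathcal T$ survive.*

*Proof.* We may decrease $m$ and $n$, so we arrange that $\kappa_m=n-1$. Use the shift $c=m-n$. Then $\kappa$ has $m-1$ nonnegative beads and a bead at $-1$. Let $N$ be its set of negative beads.

Given $\lambda$, put $\mu=(\lambda_{m+1},\lambda_{m+2},\dots)$. Its beads are those of $\lambda$ with the largest $m$ removed. They are all negative exactly when $\mu_1\le n$.

*Criterion.* The module $L(\lambda)$ survives if all beads of $\mu$ are negative and one of the following holds:

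- $\mu$ is a core;
- $\mu$ arises from its core by one move to $g$, and that core has a first empty position $g'$ with $g<g'<0$.

Indeed, by §2.3, $Y^\mu$ is then projective and all its constituents have at most $n$ columns. So $(Y^\mu)^\#$ is a projective Young module $Y^\rho$ with $\ell(\rho)\le n$. The module induced from $M^{(\lambda_1,\dots,\lambda_m)}\otimes Y^\mu$ is a summand of $M^\lambda$ containing $\chi_\lambda$, so it has $Y^\lambda$ as a summand. It is also a summand of $M^{(\lambda_1,\dots,\lambda_m|\rho)}$. This proves the criterion.

Suppose that $\lambda$ arises from $\kappa$ by a move to $g$, possibly together with a move to some $\mathrm{hi}\ge e$ with $\mathrm{hi}>g$. The second move does not affect negative positions. The criterion applies in each of three cases:

- If $g\ge e$, then $\mu$ is the core with beads $N\setminus\{-1\}$.
- If $0\le g<e$, then $\mu$ is the core with beads $N\setminus\{g-e\}$.
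- If $g<0$, then $g<-1$, and $\mu$ arises from $N\setminus\{-1\}$ by the move to $g$. Take $g'=-1$.

This proves (a), and it handles all weight-two partitions with $\mathrm{hi}\ge e$.

For (b), we first arrange that
$$g_1\ge e,\qquad g_2\ge0,\qquad\text{and } g_2\ge e\text{ in case D}.\tag{5}$$
If $\kappa=\varnothing$, reduce to $(m,n)=(2,1)$. Then $(g_i)=(e,\dots,1)$ and we are in case A.

Otherwise reduce $(m,n)$ to an addable node of $\kappa$. This condition is preserved by (F3), which replaces $g_i$ by $e-1-g_{e+1-i}$. So (F3) exchanges $P=\#\{i:g_i\ge e\}$ and $Q=\#\{i:g_i<0\}$, which are not both zero. If one of them is at least 2, arrange $P\ge2$, and (5) holds.

If not, arrange $P=1$ and $Q\le1$. Then $g_2\ge0$ because $e\ge3$. Case D would force $g_3<0$, so $e=3$ and $Q=1$. In that situation (F3) turns case D into case C. This establishes (5).

By (5), only two members of $\mathcal T$ can have $\mathrm{hi}<e$.

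- The first is $\langle3\rangle$ in case C. Here $0\le g_3+e<e$, and $\mu$ is the core $N\setminus\{g_3-e\}$.
- The second is $\langle23\rangle$ in case E. Here $0\le g_2<e$, and $\mu$ arises from $N\setminus\{g_2-e\}$ by the move to $g_3$. Take $g'=g_2-e$.

The criterion applies to both. ∎

## 5. The blocks of the superalgebra

Let $m,n\geq1$ and $e\geq3$. Write $L\sim L'$ if two surviving simple modules lie in the same block of $S_q(m|n,d)$. The letters $W,W',\dots$ denote surviving modules of the form $W(\alpha,\beta)$.

**Lemma 8.** *If $\kappa$ is atypical and $|\alpha|+|\beta|=w$, then $L(\kappa)\otimes W(\alpha,\beta)\sim L(\kappa+(ew))$.*

*Proof.* Assume $w\ge1$, and let $W'$ have degree $e(w-1)$. By Lemmas 5 and 7, $P([j])\otimes W'$ is indecomposable for $2\le j\le e$. Its class is $(\chi_{[j-1]}+\chi_{[j]})[W']$. So all these modules lie in one block.

Now $\chi_{[1]}$ contains $L([1])=L(\kappa)\otimes X^+$. By (F3), $\chi_{[e]}$ contains $L(\kappa)\otimes X^-$. Therefore $L(\kappa)\otimes(X^+\oplus X^-)\otimes W'$ lies in one block.

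If $\alpha\ne\varnothing$, then $W(\alpha,\beta)$ is a composition factor of $X^+\otimes W(\alpha^*,\beta)$ for some surviving $W(\alpha^*,\beta)$. Also $W(\alpha^*,\beta+(1))$ is a factor of $X^-\otimes W(\alpha^*,\beta)$. So we may replace $(\alpha,\beta)$ by $(\alpha^*,\beta+(1))$ without leaving the block.

Repeat this until $\alpha=\varnothing$. Then use the symmetric step until $\beta=\varnothing$. We arrive at $((w),\varnothing)$, which gives $L(\kappa+(ew))$. ∎

**Lemma 9.** *Let $\lambda$ be restricted and let $L(\lambda)$ survive. There is a core $\kappa$ such that, for every $W$, we have $L(\lambda)\otimes W\sim L(\kappa)\otimes W'$ for some $W'$.*

*Proof.* Use induction on $|\lambda|$. We may assume that $\lambda$ has positive weight. Let $B$ be the block of $L(\lambda)$.

Suppose that every simple $B$-module is $L(\mu)$ with $\mu$ restricted. Each such $\chi_\mu$ belongs to $B$. By the linear independence in (F1), $B$ has at least as many simple modules as generic characters. So these $\chi_\mu$ are all the characters of $B$.

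For a maximal such $\mu$, the projective module $Y^\mu$ has character $\chi_\mu$, so $\operatorname{End}(Y^\mu)=k$. Since $H_d$ is symmetric, $Y^\mu$ is then simple and projective. This contradicts positive weight.

By (4), there is therefore a chain $L(\lambda)=L_0,L_1,\dots,L_s$ with the following properties:

- each $L_{i+1}$ is a composition factor of the projective cover of $L_i$;
- for $i<s$, $L_i$ is labelled by a restricted partition;
- $L_s=L(\mu)\otimes W''$, with $\mu$ restricted and $|\mu|<|\lambda|$.

By Lemma 5(a), all factors of all the $L_i\otimes W$ lie in one block. One of them has the form $L(\mu)\otimes W'''$. Apply the inductive hypothesis to $\mu$. ∎

In the stable range every core is atypical. So Lemma 8 shows that $L(\kappa)\otimes W$ always lies in a component with core $\kappa$. Taking $W$ trivial in Lemma 9 shows that the core there is the core of $\lambda$. Thus
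$$\text{tensoring with any }W(\alpha,\beta)\text{ preserves cores.}\tag{6}$$

### Proof of Theorem 1(a)

By (4) and Lemmas 8 and 9, the component is a block. For $w=0$ it is simple.

For $w=1$, the stable component has $e+1$ simple modules, by (4) and (6). They correspond to the $Y^{[j]}$ and to $(Y^{\kappa'+(e)})^\#$, which is the simple module at the other end of the Brauer tree. So the block is a section of $Z_e$ and has finite type.

If $m=n=1$ and $w>0$, then $\kappa=\varnothing$ and $e\mid d$. By (F2), the algebra is generated by the weight idempotents and elements $E,F$ with $E^2=F^2=0$ and $EF+FE=[d]_v=0$. After changing the signs of some arrows it is a quotient of $Z_d$, so it has finite type.

In the remaining cases, apply Lemma 5(b) to the set $\mathcal T$ of Lemma 7(b) and to $W=W(\varnothing,(w-2))$. By (6), the resulting section is a section of our block. By Lemma 6, its quiver contains a kite. ∎

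### Proof of the equivalence in Theorem 1(b)

The classes $\chi_\lambda[W(\varnothing,\beta)]$ have leading monomials $x^\lambda y^{e\beta}$. So they form a basis of the stable Grothendieck group. By (6), those with $\lambda$ of core $\kappa$ span the part with core $\kappa$.

Every such $\lambda$ contains $\kappa$, and hence contains the rectangle $(n^m)$. By (1), the character of every simple $S(m|n)_{\kappa,w}$-module is therefore divisible by $\Pi$. So its largest and smallest $x$-degrees differ by at least $mn$.

The $x$-degrees of $hs_\lambda$ lie between $|\lambda^+|$ and $|\lambda^+|+mn$. Hence every composition factor of $\chi_\lambda$ has largest $x$-degree exactly $|\lambda^+|+mn$. It follows that the $\mathcal O$-form of the component is a product of orders $\Lambda_a$, indexed by $a=|\lambda^+|$.

On $\Lambda_a$, the idempotent $f=f_{a+mn}$ is full, and $f_b=0$ for $b>a+mn$. By (2), $f\Lambda_af$ is the image of the $\mathcal O$-form of $S_q(m,a+mn)\otimes S_q(n,d-a-mn)$. By (1), this acts on $f\chi_\lambda$ as on $\chi_{\lambda^++(n^m)}\otimes\chi_{\lambda^-}$.

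It remains to identify the pairs $(\lambda^+,\lambda^-)$. With shift $m-n$, the $m$ nonnegative beads of $\lambda$ form the abacus of $\lambda^+$. Its $n$ negative gaps form the reflected abacus of $\lambda^-$. The core of $\lambda$ is determined by the differences between these two counts on each runner.

For $\kappa$, no runner has both a nonnegative bead and a negative gap. Since the totals $m$ and $n$ are fixed, $\lambda$ has core $\kappa$ exactly when both counts agree with those of $\kappa$. That is, $\lambda^\pm$ has core $\kappa^\pm$.

For fixed $a$, the pairs therefore form a Cartesian product. So $f\Lambda_af$ is the tensor product of the images of the two factors. After removing the $n$th power of the determinant, these images are the $\mathcal O$-forms of $C_m(\kappa^+,u)$ and $C_n(\kappa^-,w-u)$, where $a=|\kappa^+|+eu$. Reduction to $k$ gives the equivalence. ∎

The wildness assertion of Theorem 1(b) is proved in §6.5.

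## 6. Blocks of q-Schur algebras

Here $e\ge2$, and we use the shift $c=m$.

### 6.1 Reductions

Write the component as $(b_0,\dots,b_{e-1};w)$. The corner and quotient in (F4) keep the partitions with $\lambda_m=0$ and with $\lambda_m>0$, respectively. They give the sections
$$(b_1,\dots,b_{e-1},b_0-1;\,w)\ \text{ if }b_0\ge1,\qquad (b_1,\dots,b_{e-1},b_0;\,w-b_0)\ \text{ if }w\ge b_0.\tag{7}$$
If $b_0=0$, the second operation is an isomorphism. We omit zero entries from the notation.

Use the first operation when the first entry is at least 2, and the second when it is 1. This lowers $w$ to any prescribed value without changing $r$.

If $r=1$, we may assume that all nonnegative beads are on runner 0. The partitions are then $(e-1)\rho+e\mu$, with $\rho=(m-1,\dots,0)$ and $\mu\vdash w$. Theorem 2(a) is the standard equivalence $M\mapsto \mathrm{St}\otimes M^{F}$ (see [Ja, II.10.5] and [Do1, Co]). Indeed, this functor is exact and fully faithful, since $\mathrm{St}$ is simple over the Frobenius kernel. It matches simple modules and Weyl characters, and hence Cartan matrices.

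If $r\ge2$, the component is a block by [Do1, Co]. For $w\le1$ it has finite type by §2.3.

If $r\ge3$ and $w\ge2$, reduce to $w=2$. Then $g_3\ge e$, so every partition in $\mathcal T$ has at most $m$ rows. The block is wild by Lemma 6. From now on $r=2$.

### 6.2 The case m = 2

For fixed $q$ and $w$, all blocks $(1,1;w)$ are Morita equivalent. This is the translation principle ([Ja, II.7.9]; compare [EH]). Tensoring with $V$ or $V^*$ and projecting moves a bead to an adjacent empty runner. These exact adjoint functors induce inverse maps on Grothendieck groups, so they are equivalences.

By [Er, DEMN, EN1], the algebra $S_q(2,we)$ has finite type if $p=0$ or $w<p$. It is tame if $w=p=3$, and wild otherwise. Its component with empty core is $(1,1;w)$, and its other components have smaller weight.

Together with Theorem 2(a), this shows that $(1,1;w)$ has the same type as $S_q(2,we)$ when $p=0$, when $w\le p$, and when $(p,w)=(3,4)$. The remaining weights are wild by (7).

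### 6.3 The wild blocks with m ≥ 3

Suppose first that $w=2$ and both bead numbers are at least 2. The block has labels $1,2,11,12,22$, and we are in case D or E. In case D use Lemma 6. In case E use Lemma 4 with $(u,v,c,t)=(2,22,12,11)$.

Now let $w\ge3$. The operations (7) give
$$(a,b;w)\to(b,a-1;w),\qquad(1,b;w)\to(b,1;w-1),\qquad(2,1;w)\to(1,2;w-2).$$
Use the first when $a\ge2$ and $a+b\ge4$, the second when $w\ge4$, and the third when $w\ge5$. This reduces us to $(2,1;3)$, $(2,1;4)$ and $(1,b;3)$ with $b\ge2$.

Renumber the nonnegative positions on the two occupied runners as $0,1,2,\dots$ in increasing order. Formula (3) keeps its form, with $je$ replaced by $2j$ and the same $\nu_j$. In particular, the decomposition matrix is triangular for dominance of the renumbered bead sequences. We apply Lemma 4 in each case. Three-digit labels list bead positions.

**The block $(2,1;3)$.** Take $(u,v,c,t)=(621,540,630,720)$. Then $u$ and $v$ are incomparable, and
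$$J(c)=\chi_u+\chi_v,\qquad J(t)=\chi_c+\nu_3\chi_u-\chi_v-\chi_{432}.$$

**The block $(2,1;4)$.** Take $(u,v,c,t)=(821,740,830,920)$. Then $u$ and $v$ are incomparable. Omitting terms that dominate neither,
$$J(c)=\chi_u+\chi_v,\qquad J(t)=\nu_3\chi_c+\chi_u-\chi_v.$$

**The block $(1,2;3)$.** Take $(u,v,c,t)=(721,541,730,910)$. From $J(631)=\chi_v+\chi_{532}$ we get $d_{631,v}=1$. Then $J(u)=\chi_{631}-\chi_v$ gives $d_{uv}=0$, and $d_{vu}=0$ by triangularity. Moreover,
$$J(c)=\chi_u+\nu_3\chi_{631}-\chi_{532},\qquad J(t)=(\nu_3-1)\chi_c+\chi_u-\nu_3\chi_{631}+\chi_v.$$

**The blocks $(1,b;3)$ with $b\ge3$.** Write $(\alpha|j)$ when the $b$ beads are displaced along their runner by the partition $\alpha$, and the single bead by $j$. Take
$$u=(2|1),\quad v=(1^2|1),\quad c=(2,1|0),\quad t=(3|0),$$
and put $c'=(1^3|0)$. The other two labels, $(1|2)$ and $(\varnothing|3)$, dominate neither $u$ nor $v$. Omitting them,
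$$J(u)=0,\qquad J(c)=(\nu_3-1)\chi_{c'}+\chi_u+\chi_v,\qquad J(t)=(\nu_3-1)(\chi_c-\chi_{c'})+\chi_u.$$
Neither $v$ nor $c'$ dominates $u$.

In all four cases, these formulas and $\nu_3\ge1$ give $d_{uv}=d_{vu}=0$ and $d_{cu}d_{cv}d_{tu}\ne0$. Also $t\rhd c$, since $c$ arises from $t$ by moving two beads towards each other. So the blocks are wild.

### 6.4 The tame blocks with m ≥ 3

Let $w=2$, and let the bead numbers be $1$ and $m-1$ in either order. The labels are $1,2,11,12$, and case A does not occur. Rename the labels as follows:

- in cases B and D, put $(a,b,c,z)=(1,2,12,11)$ and $h=b$;
- in cases C and E, put $(a,b,c,z)=(1,11,12,2)$ and $h=c$.

By §4.1, $z$ is restricted, and the Weyl modules have successive Jantzen layers
$$\Delta_a=(a,h),\qquad\Delta_b=(b,c,z),\qquad\Delta_c=(c,z),\qquad\Delta_z=(z).$$

Since $Y^z$ is projective and $H_d$ is symmetric, $P(z)$ is also the injective hull of $L(z)$. Its submodule $\Delta_b$ therefore has simple socle and is uniserial. So the quiver has exactly the edges $a$–$h$, $b$–$c$ and $c$–$z$.

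Denote paths by their vertex sequences. The heredity chain gives a basis of 18 paths. Each ascends from a factor of some $\Delta_\lambda$ to $\lambda$, and then descends to a factor of $\Delta_\lambda$. Hence, for some scalars $s,t$, the following relations hold:
$$\begin{aligned}
h=b:&\quad [aba]=[abc]=[cba]=0,\quad[bcb]=s[bab],\quad[czc]=t[cbc];\\
h=c:&\quad [aca]=[acb]=[bca]=[bcb]=[acz]=[zca]=0,\quad[czc]=s[cac]+t[cbc].
\end{aligned}$$
They reduce every path to the basis, so they are defining relations.

*The scalar $t$ is nonzero.* The algebra $\operatorname{End}(Y^z)$ is local and symmetric, and its radical has basis $[zcz],[zcbcz]$. If $t=0$, this radical has square zero. The socle then has dimension 2, which is impossible.

*The scalar $s$ is nonzero.* Lift the idempotents and arrows to the basic $\mathcal O$-order $\Lambda$, and let $\varpi$ be a uniformizer. The $i$th Jantzen submodule of $\Delta_\lambda$ is the image of
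$$\{v\in\Delta_{\lambda,\mathcal O}:\varepsilon_\lambda\Lambda v\subseteq\varpi^i\Delta_{\lambda,\mathcal O}\}.$$
Suppose $\mu$ is in layer 1 of $\Delta_\lambda$. Then $[\lambda\mu\lambda]$ acts on the rank-one module $\varepsilon_\lambda\Delta_{\lambda,\mathcal O}$ by a scalar of valuation 1. The path $[\mu\lambda\mu]$ acts on $\varepsilon_\mu\Delta_{\lambda,\mathcal O}$ by the same scalar.

Let $h'$ be the factor in layer 1 of $\Delta_h$. Write
$$[hh'h]=\theta\varepsilon_h+\tilde s[hah]+\tilde t[cbc],$$
where the last term is present only if $h=c$. Acting on $\Delta_{h,\mathcal O}$ shows that $\theta$ has valuation 1. Acting on $\Delta_{a,\mathcal O}$ gives $0=\theta+\tilde s\theta'$, with $\theta'$ of valuation 1. So $\tilde s$ is a unit.

Rescaling arrows makes $s=t=1$. Thus only two basic algebras occur, and they do not depend on $q$, $m$ or $\kappa$.

Now take $q=-1$ over the same field. The algebra with $h=b$ is the basic algebra of $S_{-1}(3,4)$. The algebra with $h=c$ is that of the only non-simple block of $S_{-1}(3,5)$. Both $S_{-1}(3,4)$ and $S_{-1}(3,5)$ are tame by [EN1]. This completes the proof of Theorem 2. ∎

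### 6.5 Products of non-simple blocks

By §6.1, every non-simple block of a $q$-Schur algebra has a section that is a block with $r\ge2$ and $w=1$. That block has the section $A=\operatorname{End}(Y^{[1]}\oplus Y^{[2]})$. This algebra has quiver $0\rightleftarrows1$, with the 2-cycle at $0$ equal to zero.

So if $B'$ and $B''$ are both non-simple, $A\otimes A$ is a section of $B'\otimes B''$. Take its corner on the vertices $(0,0)$ and $(1,1)$. The local algebra at $(1,1)$ is $k[X,Y]/(X^2,Y^2)$, and the paths through $(0,0)$ span only $XY$. The quiver of the corner therefore has two loops at $(1,1)$ and an arrow to $(0,0)$. Its separated quiver is wild. This completes the proof of Theorem 1. ∎
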